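\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
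\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The Lagrange and Markoff spectra of almost all conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of O'Dorney, Diophantine approximation on rational conics is governed by the Lagrange and Markoff spectra $\mathcal{L}_n$, $\mathcal{M}_n$ of the conics $XZ=nY^2$. We show that, for almost all $n$, these spectra pass from discrete to continuous at the scale of the divisor function $\tau(n)$. For every $n$, they contain a Hall's ray starting at $C\tau(n)$, where the previous bound was linear in $n$. For $n$ outside a set of upper density $\epsilon$, they are equal and finite below $c(\epsilon)\tau(n)$, and this finite part is nonempty and comes only from quadratic irrationals. In particular, the conjecture of Dong, Dupont, O'Dorney, and Waitkus on the lowest point of $\mathcal{L}_n$ holds for a set of $n$ of density one. The main step is to show that intersecting a set of geodesics with a typical Hecke translate of itself lowers its entropy, and that a bounded number of such intersections leaves only closed geodesics.
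\end{abstract}

\maketitle

\section{Introduction}

The conic $\mathcal{C}_n : XZ=nY^2$ is parametrized by $\xi\mapsto[n\xi^2:\xi:1]$. A reduced fraction $a/b$ gives the point $[na^2:ab:b^2]$, whose coordinates have the common factor $\gcd(b,n)$. This factor lowers the height of the point and so makes it a better approximation.

\begin{defn}
For distinct real irrationals $\xi,\xi'$, put
\[
 \lambda_n(\xi)=\limsup_{a/b\to\xi}\frac{\gcd(b,n)}{b^2\,|\xi-a/b|},
 \qquad
 \mu_n(\xi,\xi')=\sup_{(a,b)\in\ZZ^2\setminus\{0\}}
 \frac{\gcd(b,n)\,|\xi-\xi'|}{|a-b\xi|\,|a-b\xi'|}.
\]
The sets of finite values of $\lambda_n$ and $\mu_n$ are the \emph{$n$-Lagrange spectrum} $\LL_n$ and the \emph{$n$-Markoff spectrum} $\MM_n$.
\end{defn}

O'Dorney \cite{OD} proved that the spectra of any conic with a rational point are integer multiples of $\LL_n$ and $\MM_n$ for some $n$. The following collects several of the questions he raised.

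\begin{qn}
Which points of $\mathcal{C}_n$ are the least approximable? Do $\LL_n$ and $\MM_n$ open with a common discrete segment coming from quadratic irrationals? Where does it end, and where does Hall's ray begin, as $n$ varies?
\end{qn}

\subsection{Previous work}

For $n=1$ the answers are the classical theorems of Markoff, Hall, and Freiman \cite{CF}: the spectra are discrete below $3$, and Hall's ray begins at $4.5278\ldots$. The discrete segment of $\MM_n$ was found by A.~Schmidt \cite{Sch} for $n=2,3,5,6$ and by Vulakh \cite{Vul} for $n=13$. Hall rays at cusps of Fuchsian groups are constructed in \cite{SS,AMU}.

The closest work on general $n$ is that of Dong, Dupont, O'Dorney, and Waitkus \cite{DDOW}. They show that $\LL_n\subseteq\MM_n$ and that $\LL_n$ is closed (the latter also follows from a theorem of Maucourant \cite{Mau}). They prove that $\LL_n$ contains the ray starting at $n\cdot4.5278\ldots$. They also propose the following analogue of Hurwitz's theorem, which they verify by computer for primes $n<2000$.

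\begin{conj}[\cite{DDOW}]\label{conj}
For every $n$, the least element of $\LL_n$ is isolated in $\LL_n$ and is an irrational square root of a rational number.
\end{conj}

Since $\lambda_n(\xi)=\max_{d\mid n}\lambda_1(d\xi)$, the subject is also tied to the continued fractions of multiples of a real number. Einsiedler, Fishman, and Shapira \cite{EFS} showed by measure rigidity that $\sup_d\lambda_1(d\xi)=\infty$ for each irrational $\xi$.

\subsection{Main result}

Let $\tau(n)$ be the number of divisors of $n$. ``Almost all'' refers to natural density.

\begin{thm}\label{thm:main}~
\begin{enumerate}[$($a$)$]
\item\label{main:ray} There is an absolute constant $C$ such that $[C\tau(n),\infty)\subseteq\LL_n$ for every $n$.
\item\label{main:finite} For every $\epsilon>0$ there is $c>0$ such that the following holds for all $n$ outside a set of upper density at most $\epsilon$. The irrationals with $\lambda_n(\xi)\le c\tau(n)$ are quadratic and form finitely many $\Gamma_0(n)$-orbits, and the pairs with $\mu_n(\xi,\xi')\le c\tau(n)$ consist of such a number and its conjugate. Moreover,
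\[
 \LL_n\cap[0,c\tau(n)]=\MM_n\cap[0,c\tau(n)]
\]
is a finite set of irrational square roots of rational numbers.
\item\label{main:low} Let $\frac12<\alpha<1$ and $\epsilon>0$. For almost all $n$, the set $\LL_n$ has at least $\tau(n)^{2\alpha-1-\epsilon}$ elements below $\tau(n)^\alpha$, and none below $(\log\log n)^{\log2-\epsilon}$.
\end{enumerate}
\end{thm}

Since $\tau(n)=(\log n)^{\log2+o(1)}$ for almost all $n$, we obtain at once:

\begin{cor}\label{cor:main}
Let $\psi(n)\to\infty$ arbitrarily slowly. For almost all $n$, Conjecture~\ref{conj} is true, and the least limit point and the endpoint of Hall's ray, in both $\LL_n$ and $\MM_n$, lie between $\tau(n)/\psi(n)$ and $C\tau(n)$. In particular, all four numbers are $(\log n)^{\log2+o(1)}$.
\end{cor}

Part~\ref{main:finite} excludes some levels $n$ but no real numbers $\xi$. Removing the exceptional levels would be difficult. If its conclusion held with one $c$ for all powers of a prime $p$, any counterexample to the $p$-adic Littlewood conjecture would be quadratic, and that conjecture is known for quadratic irrationals \cite{dMT}.

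Part~\ref{main:ray} is proved in Section~\ref{sec:ray}. For \ref{main:finite}, we follow the set of geodesics of height at most $t$ as the prime factors of $n$ are introduced. The small primes account for nearly all of $\tau(n)$, and the spectral gap shows that they bring the entropy down to $0.61$ (Section~\ref{sec:sparse}). This argument cannot pass $1/2$, even under Selberg's eigenvalue conjecture. We go further by counting lattice points: a typical large prime lowers the entropy by a fixed amount, and once the entropy is small, one more prime leaves only closed geodesics (Sections~\ref{sec:count} and~\ref{sec:prime}). Most integers have enough large prime factors for this (Section~\ref{sec:all}).

\section{Heights on modular curves}

Implied constants are absolute unless indicated. Let $\Gamma=\Gamma_0(n)$, and let $\nu$ be the hyperbolic probability measure on $S=\Gamma\backslash\HH$. For $r=a/b\in\PP^1(\QQ)$ in lowest terms, put
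\[
 h_r(z)=\frac{2\gcd(b,n)\Im z}{|a-bz|^2},\qquad h(z)=\max_r h_r(z).
\]
The \emph{height} $h$ is a proper function on $S$, and $\log h_r$ and $\log h$ are $1$-Lipschitz. Maximizing each $h_r$ along a geodesic shows that $\mu_n(\xi,\xi')$ is the supremum of $h$ on the geodesic from $\xi$ to $\xi'$, and that $\lambda_n(\xi)=\limsup_{y\to0}h(\xi+iy)$. In particular, the maximum of $h$ on a closed geodesic belongs to $\LL_n$.

Kim and Sarnak \cite{KS} proved that the nonzero Laplace spectrum of $S$ lies in $[\frac14-(\frac7{64})^2,\infty)$. Let $P_R$ be the operator averaging over hyperbolic discs of radius $R$. By the standard bound for spherical functions, its norm on functions of mean zero in $L^2(\nu)$ satisfies
\begin{equation}\label{eq:gap}
 \|P_R\|_0\ll e^{-25R/64}.
\end{equation}

We also need the function
\begin{equation}\label{eq:rho}
 \rho(n)=\prod_{p^k\|n}\Bigl(1+k\,\frac{p-1}{p+1}\Bigr),
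 \qquad\text{which satisfies}\qquad
 \Bigl(\frac{\varphi(n)}n\Bigr)^2\tau(n)\le\rho(n)\le\tau(n).
\end{equation}

\begin{lem}\label{lem:moments}
Let $F_u(z)=\#\{r:h_r(z)>u\}$ and $\kappa_u=6\rho(n)/(\pi u)$. Then
\[
 \int F_u\,d\nu=\kappa_u,\qquad
 \int F_u(F_u-1)\,d\nu\le\frac{8\kappa_u\tau(n)}u.
\]
\end{lem}

\begin{proof}
Choose a coset $\Gamma\gamma$ in $\SL_2(\ZZ)$ uniformly at random, and let $w(r)$ be the gcd of $n$ and the denominator of $\gamma r$. Then $h_{\gamma r}(\gamma z)=2w(r)\Im z/|a-bz|^2$, and the joint law of the weights $w(r)$ is $\SL_2(\ZZ)$-invariant. Their $p$-parts are independent for different primes $p$. Let $\varpi(d)$ be the probability that $w(r)=d$. For $p^k\|n$, counting points of $\PP^1(\ZZ/p^k)$ shows that the probability $\varpi_p(i)$ of $p^i\|w(r)$ satisfies
\[
 p^i\varpi_p(i)=\frac p{p+1}\quad(i=0,k),\qquad
 p^i\varpi_p(i)=\frac{p-1}{p+1}\quad(0<i<k).
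\]
Thus $\sum_d d\,\varpi(d)=\rho(n)$. Writing $[d,d']$ for the lcm, the symmetry $i\mapsto k-i$ gives
\begin{equation}\label{eq:lcm}
 \sum_{d,d'\mid n}[d,d']\,\varpi([d,d'])
 =\prod_{p^k\|n}\sum_{i=0}^k(2i+1)p^i\varpi_p(i)=\rho(n)\tau(n).
\end{equation}

We unfold both integrals over the modular surface, which has area $\pi/3$. The first is $3/\pi$ times the expected area of $\{\Im z>u/(2w(\infty))\}/\ZZ$, which gives $\kappa_u$.

For the second, ordered pairs of distinct cusps are represented modulo $\SL_2(\ZZ)$ by $(\infty,a/b)$ with $0\le a<b$. These cusps can have weights $d,d'$ only if $\gcd(d,d')\mid b$. The probability of those weights is at most $\varpi([d,d'])$, as we see by keeping at each prime only the condition with the larger exponent. The two horoballs are then the region $\Im z>Y=u/(2d)$ and a disc of diameter $\Delta=2d'/(ub^2)$. They meet only if $b<2\sqrt{dd'}/u$, in a set of area at most
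\[
 \int_Y^\infty2\sqrt{\Delta y}\,\frac{dy}{y^2}=\frac{8\sqrt{dd'}}{ub}.
\]
Summing over $a$ and $b$ gives at most $16[d,d']/u^2$, and \eqref{eq:lcm} finishes the proof.
\end{proof}

\section{A uniform Hall's ray}\label{sec:ray}

We first find a large region of low height that has no dead ends. The pruning used for this is familiar from the theory of expander graphs with faulty vertices \cite{Up}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:ray}]
As $R\to\infty$, normalized area on the disc $B(i,R)$ converges weakly to $dx/(\pi(1+x^2))$ on the real line. This measure gives mass less than $0.4$ to the union of $\{|x|\ge10\}$ with any interval of length $1$. We can therefore fix an absolute $R$ such that $\|P_R\|_0\le\frac1{16}$ and
\begin{itemize}
\item[$(*)$] every subset of $B(i,R)$ having at least half its area contains two points with $|\Re z|\le10$ and $\Im z\le10^{-3}$ whose real parts differ by at least $1$.
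\end{itemize}
Let $\theta<1$ be a small absolute constant, and let $T\ge C\tau(n)$ with $C$ large in terms of $\theta$. We show that $T\in\LL_n$.

\emph{Step 1: Pruning.} Put $W_0=\{h>\theta T\}$ and $W_{j+1}=W_0\cup\{P_R1_{W_j}>\frac14\}$. These sets increase, and $\nu(W_0)\le\kappa_{\theta T}\le\frac1{16}$. If $\nu(W_j)\le2\kappa_{\theta T}$, Chebyshev's inequality gives
\[
 \nu(W_{j+1})\le\nu(W_0)+64\|P_R\|_0^2\,\nu(W_j)\le2\kappa_{\theta T}.
\]
Hence $W=\bigcup W_j$ has measure at most $2\kappa_{\theta T}$. Let $Z\subset\HH$ be the preimage of its complement. By monotone convergence, $Z$ contains at least three quarters of $B(z,R)$ for every $z\in Z$.

We call a set \emph{near $Z$} if it lies within an absolutely bounded distance of $Z$. The bounds that occur below do not depend on $\theta$. Since $h\le\theta T$ on $Z$, we can choose $\theta$ so that $h\le T/2$ on all these sets.

\emph{Step 2: A starting point.} Put $u=\theta T/20$ and $u'=\theta'u$, where $\theta'<1$ will depend only on $\theta$. Choose $(r,z_0)$ at random, according to area, from the disjoint union of the cylinders $\Gamma_r\backslash\{u<h_r\le2u\}$ over the cusps of $S$. Use coordinates on $\HH$ in which $r=\infty$ and $h_r(z)=2T\Im z$. The images of $z_0$ and $z_0+1$ in $S$ both have density at most $2F_u/\kappa_u$. Since $F_u\le1+F_u(F_u-1)$, Lemma~\ref{lem:moments} shows that each lies in $W$ with probability at most
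\[
 \frac{4\kappa_{\theta T}}{\kappa_u}+\frac{16\tau(n)}u=\frac15+\frac{16\tau(n)}u.
\]
The probability that $F_{u'}(z_0)\ge2$ is at most $2\kappa_u^{-1}\int F_{u'}(F_{u'}-1)\,d\nu\le16\tau(n)u/u'^2$. For large $C$ we can thus fix $r$ and $z_0$ such that
\begin{equation}\label{eq:start}
 z_0,\,z_0+1\in Z,\qquad h_{r'}(z_0)\le u'\quad(r'\ne r),\qquad
 \theta/40<\Im z_0\le\theta/20.
\end{equation}
We keep these coordinates for the rest of the proof.

\emph{Step 3: A geodesic of height $T$.} The set $Z'=Z\cap(Z-1)$ contains at least half of $B(z,R)$ for each $z\in Z'$. Rescaling $(*)$ therefore gives every point of $Z'$ two successors in $Z'$. A chain of successors $z_0,z_1,\ldots$ has $e^{-R}\le\Im z_{j+1}/\Im z_j\le10^{-3}$, and it converges to a real $x$ with $|x-\Re z_j|\le11\Im z_j$. Different chains have different limits, so the limits form a Cantor set $E$. For $x\in E$, the rays $[z_0,x)$ and $[z_0+1,x+1)$ are near $Z$.

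Fix $x\in E$. Let $p$ and $p'$ be the two points with imaginary part $\Im z_0$ on the geodesic from $x$ to $x+1$. They are within distance $12$ of $z_0$ and $z_0+1$. On $[p,p']$, the maximum of $h_r$ is $T$. The length of $[p,p']$ is bounded in terms of $\theta$, so for small $\theta'$, \eqref{eq:start} makes every other $h_{r'}$ smaller than $T$ there. Thus the maximum of $h$ on $[p,p']$ is exactly $T$.

\emph{Step 4: Closing up.} We claim that there are $\gamma_j\in\Gamma$ with $\gamma_j^{\pm1}z_0\to x$ and $[z_0,\gamma_jz_0]$ near $Z$. Any neighborhood of $x$ contains infinitely many $\Gamma$-inequivalent points of $E$, and the rays from $z_0$ to them stay over a compact subset of $S$. By the pigeonhole principle, there are two of them, $x_1$ and $x_2$, and there are $\ell_j\to\infty$ and $\gamma_j\in\Gamma$, such that
\[
 \dist\bigl(x_1(\ell_j),\gamma_jx_2(\ell_j)\bigr)\le1.
\]
Here $x_i(\ell)$ is the point at distance $\ell$ along $[z_0,x_i)$. Since $x_1$ and $x_2$ are inequivalent, no $\gamma_j$ occurs infinitely often, so $\dist(z_0,\gamma_jz_0)\to\infty$. Consider the triangle with vertices $z_0$, $\gamma_jz_0$, $x_1(\ell_j)$. Its two sides at $x_1(\ell_j)$ are near $Z$ and have lengths $\ell_j+O(1)$. Since triangles are thin, the first half of $[z_0,\gamma_jz_0]$ is within bounded distance of one of these sides, and the second half is within bounded distance of the other. Hence $[z_0,\gamma_jz_0]$ is near $Z$, $\gamma_jz_0\to x_1$, and $\gamma_j^{-1}z_0\to x_2$. Shrinking the neighborhood and taking a diagonal sequence proves the claim. In the same way we obtain $\gamma_j'$ for $z_0+1$ and $x+1$.

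The maps $\gamma_j^{\pm1}$ converge to $x$ locally uniformly on $\partial\HH\setminus\{x\}$, and similarly for $\gamma_j'$ and $x+1$. So $\gamma_j\gamma_j'$ and $\gamma_j'\gamma_j$ are hyperbolic for large $j$, and their axes $A_j$ and $\gamma_j^{-1}A_j$ converge to the geodesic joining $x$ and $x+1$. Thus $A_j$ passes within $o(1)$ of each of
\[
 p',\quad p,\quad\gamma_jp,\quad\gamma_jp',\quad\gamma_j\gamma_j'p'.
\]
The four segments joining their consecutive projections to $A_j$ cover a full period. The first and third are within $o(1)$ of translates of $[p,p']$. The other two are within bounded distance of $[z_0,\gamma_jz_0]$ and $\gamma_j[z_0+1,\gamma_j'(z_0+1)]$, and so are near $Z$. The heights of these closed geodesics therefore tend to $T$. As $\LL_n$ is closed, $T\in\LL_n$.
\end{proof}

\section{Sparse sets of lattices}\label{sec:sparse}

Let $G=\SL_2(\RR)$, let $X=G/\SL_2(\ZZ)$ be the space of unimodular lattices in $\RR^2$, and let $a_\ell=\diag(e^{\ell/2},e^{-\ell/2})$. We identify $g\Gamma\in G/\Gamma_0(n)$ with the pair of lattices $\Lambda=g\ZZ^2$ and $\Lambda_n=g(\ZZ\oplus n\ZZ)$. Every pair $\Lambda\supseteq\Lambda_n$ with $\Lambda\in X$ and cyclic quotient of order $n$ arises in this way. For $d\mid n$, let $\Lambda_d$ be the intermediate lattice of index $d$.

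Since $h_{a/b}(g^{-1}i)=2\gcd(b,n)/|g\binom ab|^2$, we have $h\le t$ on the geodesic $\ell\mapsto(a_\ell g)^{-1}i$ if and only if
\begin{equation}\label{eq:low}
 |v_1v_2|\ge d/t\qquad\text{for all $d\mid n$ and all nonzero $v\in\Lambda_d$.}
\end{equation}
Let $\K_n(t)$ be the compact set of $\Lambda\in X$ for which some $\Lambda_n$ satisfies \eqref{eq:low}. For a set $\K\subseteq X$ and a prime $q$, put
\[
 \K[q]=\{\Lambda\in\K: q^{-1/2}\Lambda'\in\K\text{ for some $\Lambda'\subset\Lambda$ of index $q$}\}.
\]
This is the intersection of $\K$ with its Hecke translate. The definitions give
\begin{equation}\label{eq:nest}
 \K_{mq}(t)\subseteq\K_m(t)[q],\qquad \K_n(t)\subseteq\K_m(t)\quad(m\mid n).
\end{equation}

\begin{lem}\label{lem:reduce}
If $\K_n(t)$ is contained in finitely many closed $a_\ell$-orbits, then the conclusions of Theorem~\ref{thm:main}\ref{main:finite} hold with $t$ in place of $c\tau(n)$.
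\end{lem}

\begin{proof}
The points of $G/\Gamma$ satisfying \eqref{eq:low} form finitely many periodic orbits, which settles the assertion about pairs. Suppose $\lambda_n(\xi)\le t$. The accumulation set in $G/\Gamma$ of a ray towards $\xi$ is compact, connected, and invariant, and it satisfies \eqref{eq:low}. So it is one of these orbits, and the ray lies on the stable manifold of that orbit. Thus $\xi$ is an endpoint of a lift of the closed geodesic, and $\lambda_n(\xi)=\mu_n(\xi,\bar\xi)$. If $f$ is an integral form with roots $\xi,\bar\xi$ and discriminant $D$, this value is $\sqrt D\max\gcd(b,n)/|f(a,b)|$.
\end{proof}

For $0<\delta\le1$, let
\[
 B_\delta=\{g\in G:|g_{11}|,|g_{22}|\le2,\ |g_{12}|,|g_{21}|\le\delta\}.
\]
This set is stable under inversion and has Haar measure $\asymp\delta^2$. A \emph{$\delta$-box} in a quotient of $G$ is a set $B_\delta y$. A comparison of volumes shows that any set of matrices in $G$ with diagonal entries $O(1)$ and off-diagonal entries $O(\delta)$ is covered by $O(1)$ right translates of $B_\delta$. Likewise, requiring the centers $y$ to lie in the set being covered costs only a constant factor.

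\begin{defn}
Let $H\ge2$ and $0\le s\le1$. A compact set $\K\subset X$ is \emph{$(H,s)$-sparse} if
\begin{enumerate}[$($a$)$]
\item it is invariant under all diagonal and antidiagonal matrices of determinant $\pm1$;
\item $|v_1v_2|\ge1/H$ for every nonzero vector $v$ of every lattice in $\K$;
\item for every $0<\delta\le1$, it is covered by at most $H\delta^{-2s}$ $\delta$-boxes.
\end{enumerate}
\end{defn}

The exponent $s$ bounds the entropy of $\K$. The next proof is the usual estimate for walks confined to a small part of an expander; compare \cite{Kad} for dimension bounds obtained from mixing.

\begin{prop}\label{prop:start}
There are absolute constants $c_0,C_0>0$ such that, for every $m$, the set $\K_m(t_m)$ is $((2m)^{C_0},0.61)$-sparse, where $t_m=c_0\rho(m)^2/\tau(m)$.
\end{prop}

\begin{proof}
Only the covering condition needs proof. We work at level $m$ and put $U=\{h\le et_m\}$, $U'=\{h>\tau(m)\}$. Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality give $\nu(U')\gg\rho(m)/\tau(m)$. For $e^{R'}=\tau(m)/(et_m)$ we have $\langle P_{R'}1_U,1_{U'}\rangle=0$, so
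\[
 \nu(U)\nu(U')\le\|P_{R'}\|_0^2\ll e^{-R'/2},\qquad\text{whence}\qquad\nu(U)\ll c_0^{1/2}.
\]
A disc of radius $R+2$ has area $V\ll e^R$, and $\|1_UP_{R+2}1_U\|\le\nu(U)+\|P_{R+2}\|_0$. Since $39/64<0.61$, by \eqref{eq:gap} we can fix $R$, and then $c_0$, so that
\[
 V\,\|1_UP_{R+2}1_U\|\le e^{0.61R}.
\]

Every point of $U$ has a lift in a disc $\mathcal D$ of radius $O(\log2m)$ about $i$, because $t_m\le m$ and the cosets of $\Gamma_0(m)$ have representatives of size $(2m)^{O(1)}$. The $1$-neighborhood $\mathcal D'$ of $\mathcal D$ contains at most $(2m)^{O(1)}$ lifts of any point. Consider chains $(z_0,\ldots,z_k)\in\HH^{k+1}$ lying over $U$, with $z_0\in\mathcal D'$ and $\dist(z_j,z_{j+1})\le R+2$. By the operator bound, they form a set of volume at most $(2m)^{O(1)}e^{0.61kR}$.

Now consider geodesic segments of length $kR$ that start in $\mathcal D$ and have $h\le t_m$. Take a maximal family of them in which any two have either their initial points or their terminal points more than $2$ apart. Moving each of the $k+1$ equally spaced points of a segment within a unit disc produces a set of chains of volume at least $1$. These sets are disjoint, so the family has at most $(2m)^{O(1)}e^{0.61kR}$ members.

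Finally, suppose that $g,g'\in G$ describe the midpoints of two segments whose respective endpoints are within distance $2$. Then both matrices $a_{\pm kR/2}\,g'g^{-1}a_{\mp kR/2}$ are bounded. So $g'g^{-1}$ has bounded diagonal entries and off-diagonal entries $O(\delta)$, where $\delta=e^{-kR/2}$. Thus $(2m)^{O(1)}\delta^{-1.22}$ boxes suffice for these $\delta$, and hence for all $\delta$.
\end{proof}

\section{Counting sublattices}\label{sec:count}

We use the following facts about the successive minima $\sigma_1\le\cdots\le\sigma_4$ of a lattice in a four-dimensional normed space \cite{Cas}. Their product is comparable to the covolume divided by the volume of the unit ball. The first minimum of the dual lattice, in the dual norm, is $\asymp1/\sigma_4$. There is a basis $e_i$ with $\|\sum x_ie_i\|\asymp\sum|x_i|\sigma_i$, so the number of lattice points of norm $O(1)$ is $\ll\prod(1+1/\sigma_i)$.

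For $\tilde\Lambda,\Lambda\in X$, the matrices $M$ with $M\tilde\Lambda\subseteq\Lambda$ form a lattice $\Hom(\tilde\Lambda,\Lambda)$ of covolume $1$. It is self-dual for the pairing $\det(M+M')-\det M-\det M'$, and so is isometric to its Euclidean dual. A nonzero singular element has the form $x\mapsto(\tilde v\wedge x)v$ with $\tilde v\in\tilde\Lambda$ and $v\in\Lambda$. If both lattices lie in an $(H,s)$-sparse set, every nonzero $M\in\Hom(\tilde\Lambda,\Lambda)$ therefore satisfies
\begin{equation}\label{eq:short}
 |\det M|\ge1\quad\text{or}\quad|M_{12}M_{21}|\ge H^{-2};
 \qquad\text{in particular,}\quad\|M\|\gg1/H.
\end{equation}

Our first lemma bounds the number of Hecke neighbors of a geodesic that follow a sparse set for a long time. The idea is that a box containing many such neighbors yields another neighbor of much smaller index, which allows an induction.

\begin{lem}\label{lem:adm}
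Let $\K$ be $(H,s)$-sparse, let $\Lambda\in\K$, and put $\beta=\max(1,2s)$. Call a sublattice of finite index in $\Lambda$ \emph{admissible} if it has the form $M\Lambda_0$ with $\Lambda_0\in\K$ and
\[
 |M_{11}M_{12}|,\ |M_{21}M_{22}|,\ |M_{12}M_{21}|\le\tfrac12.
\]
Then the number of admissible sublattices of index at most $Q$ is $\ll_\epsilon H^2Q^{\beta+\epsilon}$.
\end{lem}

\begin{proof}
Let $\Sigma(Q)$ be the sum of the reciprocals of the indices of these sublattices. It suffices to show that $\Sigma(Q)\ll_\epsilon H^2Q^{\beta-1+\epsilon}$. Counting all sublattices gives $\Sigma(H^2)\ll H^2$.

Let $Q\ge H^2$, and define a norm by
\[
 \|M\|_Q=\max\bigl(Q^{-1/2}|M_{11}|,\,Q^{-1/2}|M_{22}|,\,Q^{1/2}|M_{12}|,\,Q^{1/2}|M_{21}|\bigr).
\]
Its unit ball has volume $16$, and $\|Mb\|_Q\le3\|M\|_Q$ for $b\in B_{1/Q}$. The set $U=B_{1/Q}\K$ has volume $\ll HQ^{2s-2}$ and is invariant under sign changes and under the coordinate swap $w$. For $\tilde\Lambda\in U$, let $\sigma_i(\tilde\Lambda)$ be the successive minima of $\Hom(\tilde\Lambda,\Lambda)$ in this norm. For any sublattice $\Lambda'\subseteq\Lambda$ of index $q$ and any measurable $\phi\ge0$, unfolding gives
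\begin{equation}\label{eq:unfold}
 \int_X\ \sum_{g\in G:\ \sqrt q\,g\tilde\Lambda=\Lambda'}\phi(g)\,d\tilde\Lambda=\int_G\phi(g)\,dg.
\end{equation}

Let $\Lambda'=M\Lambda_0$ be admissible of index $q\in(Q/2,Q]$. By the invariance of $\K$ we may assume $M_{11}=M_{22}>0$. Then $\det M=q$ and $|M_{11}^2-q|\le\frac12$, so $\|M\|_Q\le2$. For every $b\in B_{1/Q}$, the matrix $Mb$ has norm at most $6$ and maps $b^{-1}\Lambda_0\in U$ onto $\Lambda'$. By \eqref{eq:unfold},
\[
 \Sigma(Q)-\Sigma(Q/2)\ll Q\int_U\#\{M\in\Hom(\tilde\Lambda,\Lambda):\|M\|_Q\le6\}\,d\tilde\Lambda.
\]
If $\sigma_3\ge1$, the integrand is $\ll1+\sigma_1^{-2}$. Otherwise it is $\ll1+\sigma_4$, because $\prod\sigma_i\asymp1$. The dual of our norm is comparable to $M\mapsto\|Mw\|_Q$, so self-duality gives $\sigma_4(\tilde\Lambda)\asymp1/\sigma_1(w\tilde\Lambda)$. As $wU=U$, we conclude that
\begin{equation}\label{eq:siegel}
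 \Sigma(Q)-\Sigma(Q/2)\ll Q\int_U(1+\sigma_1^{-2})\,d\tilde\Lambda.
\end{equation}

Next suppose that $\sigma_1(\tilde\Lambda)\le\eta\le\frac15$, with the minimum attained at $M$. Write $\tilde\Lambda=b\Lambda_0$ with $b\in B_{1/Q}$ and $\Lambda_0\in\K$. Then $\|Mb\|_Q\le\frac35$. By \eqref{eq:short}, $Mb$ is nonsingular, so $M\tilde\Lambda=Mb\Lambda_0$ is admissible, of some index $q\le2\eta^2Q$. In particular, $\sigma_1\ge(2Q)^{-1/2}$ throughout $U$.

If $g\in G$ has $\|\sqrt q\,g\|_Q\le\eta$, then $|g_{12}|,|g_{21}|\le\eta/\sqrt{qQ}$ and $\frac12Q^{-1/2}\le|g_{11}|\le Q^{1/2}$. Haar measure is $dg_{11}\,dg_{12}\,dg_{21}/|g_{11}|$, so these $g$ have measure $\ll\eta^2(\log Q)/(qQ)$. Applying \eqref{eq:unfold}, after a sign change when $\det M<0$, we get
\[
 \vol\{\tilde\Lambda\in U:\sigma_1(\tilde\Lambda)\le\eta\}\ll\frac{\eta^2\log Q}Q\,\Sigma(2\eta^2Q).
\]
A dyadic decomposition of the range $\sigma_1\le\eta$ in \eqref{eq:siegel} now gives, for every $\eta\le\frac15$,
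\[
 \Sigma(Q)-\Sigma(Q/2)\ll\eta^{-2}HQ^{2s-1}+(\log Q)^2\,\Sigma(2\eta^2Q).
\]
Fix $Q_1\ge2$, take $\eta^2=Q_1^{-\epsilon}/25$, and sum over dyadic ranges. For all $Q\le Q_1$ we obtain
\[
 \Sigma(Q)\ll_\epsilon H^2Q_1^{\beta-1+2\epsilon}+(\log Q_1)^3\,\Sigma(QQ_1^{-\epsilon}).
\]
Since $\Sigma$ vanishes below $1$, iterating $\lfloor1/\epsilon\rfloor+1$ times gives $\Sigma(Q_1)\ll_\epsilon H^2Q_1^{\beta-1+3\epsilon}$.
\end{proof}

For a prime $q$, let $\mathcal E_q\subset G/\Gamma_0(q)$ be the set of pairs $(\Lambda,\Lambda')$ with both $\Lambda$ and $q^{-1/2}\Lambda'$ in $\K$. It is $a_\ell$-invariant and projects onto $\K[q]$. Our second lemma says that few short paths join two given points of $\mathcal E_q$. Counts of this kind occur in the sup-norm problem \cite{HT}.

\begin{lem}\label{lem:paths}
Let $\K$ be $(H,s)$-sparse with $H\le q^{1/5}$, and let $\frac16\le\eta\le\frac14$. For $y,\tilde y\in\mathcal E_q$, the number of $g\in G$ with $gy=\tilde y$ and $\|g\|\le Cq^\eta$ is $\ll_{C,\epsilon}H^3q^{\eta-1/6+\epsilon}$.
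\end{lem}

\begin{proof}
We may assume $q$ is large. Write $y=(\Lambda,\Lambda')$ and $\tilde y=(\tilde\Lambda,\tilde\Lambda')$. We are counting elements of determinant $1$ in the lattice
\[
 I=\{M:M\Lambda\subseteq\tilde\Lambda,\ M\Lambda'\subseteq\tilde\Lambda'\},
\]
which has covolume $q$. In bases adapted to the two pairs, $I$ and its dual for the determinant pairing are
\[
 I=\begin{bmatrix}\ZZ&\ZZ\\q\ZZ&\ZZ\end{bmatrix},\qquad
 I^*=\begin{bmatrix}\ZZ&q^{-1}\ZZ\\\ZZ&\ZZ\end{bmatrix}.
\]
A nonzero singular element $x\mapsto(v\wedge x)\tilde v$ of $I$ has $v\in\Lambda'$ or $\tilde v\in\tilde\Lambda'$. Hence
\begin{equation}\label{eq:singular}
 \|M\|\gg q^{1/2}/H\ge q^{3/10}\qquad(0\ne M\in I,\ \det M=0).
\end{equation}
A nonsingular element of $I^*$ has norm $\gg q^{-1/2}$. In a singular one, either the upper right entry is integral or the lower left entry is divisible by $q$. So it maps $\Lambda$ into $\tilde\Lambda$ or $\Lambda'$ into $\tilde\Lambda'$, and if nonzero it has norm $\gg1/H$ by \eqref{eq:short}. The Euclidean minima of $I$ therefore satisfy $\sigma_4\ll q^{1/2}$. Their product is $\asymp q$, so
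\[
 1/H\ll\sigma_1\ll q^{1/4},\qquad\sigma_3\gg q^{1/6},\qquad\sigma_4\gg q^{1/4}.
\]

Write $g=\sum x_ie_i$ in a reduced basis. There are $O_C(q^{\eta-1/6})$ choices of $(x_3,x_4)$. For each, $\det g=1$ is a quadratic equation in $x_1,x_2$, whose coefficients and unknowns are integers of size $q^{O(1)}$. Let $\Delta$ be the discriminant of its quadratic part.

If $\Delta\ne0$, completing squares gives an equation $u^2-\Delta u'^2=k$. For $k\ne0$, this has $O_\epsilon(q^\epsilon)$ solutions of size $q^{O(1)}$, by the divisor bound. For $k=0$, the solutions lie at one point or on two lines contained in the quadric $\det=1$. Two points on such a line have singular difference, so by \eqref{eq:singular} each line contributes at most one $g$.

If $\Delta=0$, then $\det(x_1e_1+x_2e_2)=k(k_1x_1+k_2x_2)^2$ for integers $k,k_1,k_2$. Here $kk_1^2=\det e_1\ne0$ by \eqref{eq:singular}, so $k_i\ll\sigma_i$. Applying \eqref{eq:singular} to $k_2e_1-k_1e_2$ gives $\sigma_1\sigma_2\gg q^{1/2}/H$. Hence $\sigma_2^2\le\sigma_3\sigma_4\ll q^{1/2}H$ and $\sigma_1\gg q^{1/4}H^{-3/2}$. This leaves $O_C(H^3)$ choices of $(x_1,x_2)$.
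\end{proof}

\section{The effect of one more prime}\label{sec:prime}

Write $J_D=\diag(\sqrt D,-\sqrt D)$. For a positive nonsquare integer $D$, the lattices in $X$ stable under $J_D$ form finitely many closed $a_\ell$-orbits, by the finiteness of the number of classes of forms of discriminant $4D$.

\begin{prop}\label{prop:prime}
There is an absolute constant $A$ with the following property. Let $\K$ be $(H,s)$-sparse and let $Q\ge H^A$. Each of the following holds for all but $Q^{1-1/A}$ primes $q\in(Q/2,Q]$.
\begin{enumerate}[$($a$)$]
\item\label{prime:drop} If $0.02\le s\le0.61$, then $\K[q]$ is $(q^5,s-\frac1{2000})$-sparse.
\item\label{prime:closed} If $s=0.02$, then every lattice in $\K[q]$ is stable under $J_D$ for some positive nonsquare $D<q$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a small absolute $\epsilon>0$. By taking $A\ge1/\epsilon$ large, we may assume that $H\le Q^\epsilon$ and that $Q$ is as large as we wish.

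\ref{prime:drop} Put $\delta=1/(4Q)$, and cover $\K$ by $O(HQ^{2s})$ boxes $B_\delta\Lambda_i$ with $\Lambda_i\in\K$. Let $(\Lambda,\Lambda')\in\mathcal E_q$, and write $\Lambda=b\Lambda_i$ with $b\in B_\delta$. Then $b^{-1}\Lambda'$ is an admissible sublattice of $\Lambda_i$, with $M=\sqrt q\,b^{-1}$, and our pair lies in the $\delta$-box about $(\Lambda_i,b^{-1}\Lambda')$. Let $N_q$ be the least number of $\delta$-boxes with centers in $\mathcal E_q$ that cover $\mathcal E_q$. Lemma~\ref{lem:adm} gives $\sum_{q\le Q}N_q\ll Q^{2s+\beta+4\epsilon}$. Thus all but $Q^{1-\epsilon}$ of our primes satisfy
\begin{equation}\label{eq:Nq}
 N_q\ll Q^{2s+\beta-1+5\epsilon}.
\end{equation}
Fix such a prime and such a cover.

A box determines an orbit for a time $2\log Q$. We describe longer orbits by a sequence of boxes with gaps between them, and use Lemma~\ref{lem:paths} to fill the gaps. Take $\eta=\frac14$ if $s\ge\frac12$ and $\eta=\frac16$ otherwise. Put $\ell=\log Q$ and $L=(2+2\eta)\ell$. For $y\in\mathcal E_q$ and $|j|\le k$, write $a_{jL}y=b_jy_j$, where $b_j\in B_\delta$ and $y_j$ is one of the centers. Then $g_j=b_{j+1}^{-1}a_Lb_j$ sends $y_j$ to $y_{j+1}$. Call the list of all $y_j$ and $g_j$ the \emph{itinerary} of $y$. The matrix
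\[
 a_{-\ell}g_ja_{-\ell}=(a_{-\ell}b_{j+1}^{-1}a_\ell)\,a_{2\eta\ell}\,(a_\ell b_ja_{-\ell})
\]
has norm $O(Q^\eta)$ and sends $a_\ell y_j$ to $a_{-\ell}y_{j+1}$. By \eqref{eq:Nq} and Lemma~\ref{lem:paths}, there are at most $e^{(2k+1)s'L}$ itineraries, where
\[
 s'=\frac{2s+\beta-1+\eta-\frac16+10\epsilon}{2+2\eta}.
\]
Apart from the term in $\epsilon$, this equals
\[
 \tfrac85s-\tfrac{11}{30}\le s-\tfrac1{1500}\quad(0.5\le s\le0.61),
 \qquad
 \tfrac67s\le s-\tfrac1{350}\quad(0.02\le s<0.5).
\]
So $s'\le s-\frac1{2000}$ if $\epsilon$ is small.

Suppose $y'$ has the same itinerary as $y$, with box elements $b_j'$. Then $y'=gy$ for $g=b_0'b_0^{-1}$, and equality of the $g_j$ gives $a_{jL}ga_{-jL}=b_j'b_j^{-1}$ for $|j|\le k$. Taking $j=\pm k$, we see that $g$ has bounded diagonal entries and off-diagonal entries $O(e^{-kL})$. Given $\delta'\le1$, choose the least $k$ with $e^{-kL}\le\delta'$. Then $\mathcal E_q$, and hence $\K[q]$, is covered by $O(e^{3s'L}\delta'^{-2s'})$ $\delta'$-boxes. Since $e^{3s'L}\le Q^{4.6}$, this is the required bound. The other conditions for sparseness are inherited from $\K$.

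\ref{prime:closed} The commutator argument here follows the treatment of Hecke returns to a thin tube by Bourgain and Lindenstrauss \cite{BL}. Put $\delta=Q^{-2}$, and cover $\K$ by at most $Q^{1/10}$ boxes $B_\delta\Lambda_i$ with $\Lambda_i\in\K$. Let $\Omega$ be the set of matrices with diagonal entries at most $5Q^{1/2}$ and off-diagonal entries at most $4Q^{-3/2}$ in absolute value. Whenever $\Hom(\Lambda_j,\Lambda_i)\cap\Omega$ has at most $Q^{7/10}$ elements, discard all primes that occur as their determinants. This discards at most $Q^{9/10}$ primes. Let $q$ be one that remains.

Let $(\Lambda,\Lambda')\in\mathcal E_q$, and write $\Lambda=b\Lambda_i$ and $q^{-1/2}\Lambda'=b'\Lambda_j$ with $b,b'\in B_\delta$. The matrix $\sqrt q\,b^{-1}b'$ lies in $\Hom(\Lambda_j,\Lambda_i)\cap\Omega$, so this set has more than $Q^{7/10}$ elements. It cannot contain three independent ones: their cross product would be a nonzero vector of length $O(Q^{-1/2})$ in the Euclidean dual lattice, contrary to \eqref{eq:short}. The minima with respect to $\Omega$ thus satisfy $\sigma_3>1$, and $1/\sigma_1\ll HQ^{1/2}$ by \eqref{eq:short}. It follows that $\sigma_2\le1$ and $\sigma_1\sigma_2\ll Q^{-7/10}$.

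Let $M_1,M_2$ be independent elements attaining these minima. They are nonsingular by \eqref{eq:short}, so $f=bM_1\adj(M_2)b^{-1}$ is a nonscalar endomorphism of $\Lambda$. Its entries satisfy
\begin{equation}\label{eq:f}
 f_{11},f_{22}\ll Q^{3/10},\qquad f_{12},f_{21}\ll Q^{-17/10}.
\end{equation}
Replacing $f$ by $2f-\tr f$ and dividing by an integer, we find that every lattice in $\K[q]$ has a primitive endomorphism of trace zero satisfying \eqref{eq:f}.

For $k\in\ZZ$, let $f_k$ be such an endomorphism of $a_k\Lambda$. The commutator of $f_k$ and $a_{-1}f_{k+1}a_1$ is an endomorphism of $a_k\Lambda$ of norm $O(Q^{-7/5})$, so it vanishes by \eqref{eq:short}. Commuting matrices of trace zero are proportional, and primitivity gives $f_{k+1}=\pm a_1f_ka_{-1}$. Thus $a_kf_0a_{-k}$ is bounded for $k\in\ZZ$, and $f_0$ is diagonal. So $f_0=\pm J_D$ for a positive integer $D\ll Q^{3/5}$. If $D$ were a square, the endomorphism $J_D-\sqrt D$ would violate \eqref{eq:short}.
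\end{proof}

\section{Almost all levels}\label{sec:all}

The \emph{$y$-smooth part} of $n$ is its largest divisor with no prime factor exceeding $y$.

\begin{lem}\label{lem:sieve}
For every $\epsilon>0$ there are $B$ and $y_*$ such that the following holds whenever $y_*\le y\le x^{1/B}$. All but $\epsilon x$ integers $n\le x$ have a $y^B$-smooth divisor $n'$ such that every lattice in $\K_{n'}(t_m)$ is stable under $J_D$ for some positive nonsquare $D\le y^B$. Here $m$ is the $y$-smooth part of $n$.
\end{lem}

\begin{proof}
Put $k=1181$, so that $0.61-(k-1)/2000=0.02$. Let $K$ be large in terms of $\epsilon$, and put $y_j=y^{K^j}$ and $B=K^{2k+1}$. Since $\sum_{n\le x}\log m\ll x\log y$, all but $O(x/K)$ integers $n\le x$ have $m\le y_1$. By the upper bound sieve, all but $O(x/K)$ have a prime factor $q_i\in(y_{2i},y_{2i+1}]$ for each $1\le i\le k$.

For any such tuple $(m,q_1,\ldots,q_k)$, define $\K^0=\K_m(t_m)$ and $\K^i=\K^{i-1}[q_i]$. Starting from Proposition~\ref{prop:start}, apply Proposition~\ref{prop:prime}\ref{prime:drop} at the steps $i<k$ and Proposition~\ref{prop:prime}\ref{prime:closed} at step $k$, with $Q$ a power of $2$. As long as no earlier prime was exceptional, $\K^{i-1}$ is $(y_{2i-1}^{C_1},0.61-\frac{i-1}{2000})$-sparse, where $C_1=\max(2C_0,5)$. So the proposition applies if $K\ge AC_1$.

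The exceptional primes at step $i$ depend only on $m,q_1,\ldots,q_{i-1}$, and their reciprocals have sum $O(y^{-1/A})$. Hence the number of $n\le x$ divisible by a product $mq_1\cdots q_i$ in which $q_i$ is the first exceptional prime is at most
\[
 \sum\frac x{mq_1\cdots q_i}\ll_K x\,y^{-1/A}\log y.
\]
This is less than $\epsilon x/2$ for large $y_*$. For the remaining $n$, take $n'=mq_1\cdots q_k$. Then $\K_{n'}(t_m)\subseteq\K^k$ by \eqref{eq:nest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:finite}]
Apply Lemma~\ref{lem:sieve} with $\epsilon/2$ and $y=x^{1/B}$. For the integers it provides, $\K_n(t_m)$ lies in finitely many closed orbits. The quotient $n/m$ has at most $B$ prime factors, so \eqref{eq:rho} gives
\[
 t_m\ge c_0\Bigl(\frac{\varphi(n)}n\Bigr)^4\tau(m)\ge c_02^{-B}\Bigl(\frac{\varphi(n)}n\Bigr)^4\tau(n).
\]
Since $n/\varphi(n)$ has bounded mean, $\varphi(n)/n\gg\epsilon$ for all but $\epsilon x/2$ integers $n\le x$. Lemma~\ref{lem:reduce} completes the proof.
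\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:low}]
We first make the large prime factors of $n$ independent. Fix a small $\eta>0$, put $z=\exp((\log x)^\eta)$, and cut $(z,\infty)$ into intervals whose endpoints have ratio $1+1/\log x$. Almost all $n\le x$ have the form $n_0p_1\cdots p_r$, where $n_0$ is $z$-smooth, the primes $p_i$ lie in distinct intervals, and
\[
 \omega(n_0)\le2\eta\log\log x,\qquad|r-\log\log x|\le2\eta\log\log x.
\]
Here $\omega$ counts distinct prime factors. The inequalities follow from the Tur\'an--Kubilius inequality, and only $O(x\log\log x/\log x)$ integers have two prime factors in one interval.

Fixing $n_0$ and the $r$ intervals defines a \emph{cell} of integers. The cells that meet $[1,x]$ are disjoint and lie in $[1,2x]$, so it suffices to argue with probability $1-o(1)$ uniformly in each cell. In a cell the $p_i$ are independent. By the Siegel--Walfisz theorem, a nonprincipal character of modulus $(\log x)^{O(1)}$ has mean $O_\eta(1/\log x)$ on the primes of each interval. For $D\le(\log x)^2$, let $\mathcal A_D$ be the event that $D$ is a square modulo every $p_i$. If $D$, $D'$, and $DD'$ are nonsquares, then uniformly
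\begin{equation}\label{eq:events}
 \Pr(\mathcal A_D)=(1+o(1))2^{-r},\qquad
 \Pr(\mathcal A_D\cap\mathcal A_{D'})=(1+o(1))4^{-r}.
\end{equation}

To construct elements of $\LL_n$, put $Y=(\log x)^{\alpha\log2-\eta}$. The group $(\ZZ/n_0)^\times$ has at most $2^{\omega(n_0)+1}$ square classes, so one class contains at least $Y(\log x)^{-2\eta}$ primes up to $Y$. Let $D$ run over the products of two distinct such primes. Each $D$ is a square modulo $n_0$. By \eqref{eq:events} and Chebyshev's inequality, with probability $1-o(1)$ at least
\[
 (\log x)^{(2\alpha-1)\log2-8\eta}
\]
of them are squares modulo $n$. For such a $D$, write $D=j^2-nk$. The form $f(a,b)=nka^2+2jab+b^2$ has discriminant $4D$, satisfies $\gcd(b,n)\mid f(a,b)$, and has $f(0,1)=1$. Its roots therefore have $\mu_n=2\sqrt D$, so $2\sqrt D\in\LL_n$. Since $2\sqrt D\le2Y$ and $\tau(n)=(\log x)^{\log2+o(1)}$ for almost all $n\le x$, the first assertion follows on taking $\eta$ small.

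For the second, apply Lemma~\ref{lem:sieve} with an arbitrary $\epsilon'>0$ and $y^B=(\log x)^{1/10}$. Let $n$ be one of the integers it provides, and suppose $\min\LL_n\le t_m$. Then some pair $(\Lambda,\Lambda_n)$ satisfies \eqref{eq:low} with $t=t_m$, and $\Lambda$ is stable under some $J_D$ with $D\le y^B$ a nonsquare. For each $p=p_i$, the lattice $p^{-1/2}\Lambda_p$ also lies in $\K_{n'}(t_m)$, so it is stable under some $J_{D'}$ with $D'\le y^B<p$. The scalar $J_DJ_{D'}=\sqrt{DD'}$ preserves $\QQ\Lambda$ and so is an integer. Thus $D'J_D=\sqrt{DD'}J_{D'}$ preserves both $\Lambda$ and $\Lambda_p$. It acts on $\Lambda/\Lambda_p\cong\ZZ/p$ as a square root of $DD'^2$.

Hence $\mathcal A_D$ occurs for some nonsquare $D\le(\log x)^{1/10}$. By \eqref{eq:events}, this has probability $o(1)$. Finally, outside a further $\epsilon'x+o(x)$ integers, the Tur\'an--Kubilius inequality and \eqref{eq:rho} give
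\[
 t_m\gg_{\epsilon'}2^{\omega(m)}=(\log y)^{\log2+o(1)}=(\log\log x)^{\log2+o(1)}.
\]
As $\epsilon'$ was arbitrary, the theorem is proved.
\end{proof}

\section{Unanswered questions}

We have located the end of the discrete segment and the start of Hall's ray for almost all $n$. Conjecture~\ref{conj} remains open for the other levels, and a statement of density one gives no information about primes. Three further problems seem natural.

\begin{enumerate}
\item The two bounds for $\min\LL_n$ in Theorem~\ref{thm:main}\ref{main:low} are far apart. Is $\min\LL_n=\tau(n)^{1/2+o(1)}$ for almost all $n$? By \ref{main:finite}, this is now a question about quadratic irrationals alone.
\item Can the function $\psi$ in Corollary~\ref{cor:main} be replaced by an absolute constant?
\item Is the endpoint of Hall's ray $\tau(n)^{1+o(1)}$ along every sequence with $\tau(n)\to\infty$? Products of the first $r$ primes are a natural test, since they lack the widely spaced prime factors used in Lemma~\ref{lem:sieve}.
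\end{enumerate}

\end{document}
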